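\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\Dim{\noindent\hbox{{\bf Proof.}$\;\; $}}
\def\finedim{{\hfill\hbox{\enspace$\square$}}\smallskip}
\def\Pr{\mathbb P}
\def\E{\mathbb E}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\I{{\mathcal I}}
\def\K{{\mathcal K}}
\def\Z{{\mathcal Z}}
\def\V{{\mathcal V}}
\def\one{\mathbf 1}
\def\eps{\varepsilon}

\begin{document}
\title[Universal Ergodic Optimal Quadratic Control]{Universal Ergodic Optimal Quadratic Control for an Affine Equation with Stochastic Coefficients of Unknown Law}
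\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the ergodic quadratic control problem for an affine equation with state and control dependent noise, whose coefficients are stationary processes of unknown law. No Markov or mixing property is assumed, and the coefficients need not be observed. We construct one sampled-data controller for all such systems that are stabilized in mean square by some regular feedback, itself unknown. Under full information its average cost converges almost surely to the optimal ergodic cost. Under partial information and nondegenerate additive noise it almost surely does at least as well as any controller that uses the same measurements and knows the law. A counterexample shows that the regularity of the stabilizing feedback cannot be dropped.
\end{abstract}
\maketitle

\section{Introduction}

The linear quadratic problem with stochastic coefficients is governed by a Backward Stochastic Riccati Equation (BSRE). In finite horizon the theory was started by Bismut \cite{Bi} and completed, for control dependent noise, by Tang \cite{Tang}. Guatteri and Masiero \cite{GM} carried it over to ergodic control. Their state equation is the case $g^i=0$, $\nu=0$ of
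\begin{equation}\label{stato}
dX_t=(A_tX_t+B_tu_t+f_t)\,dt+\sum_{i=1}^d(C^i_tX_t+D^i_tu_t+g^i_t)\,dW^i_t+\nu\,dV_t,\qquad X_0=x,
\end{equation}
where $X_t\in\R^n$, $u_t\in\R^k$, $W$ and $V$ are Brownian motions and $\nu\ge0$ is a constant. The cost incurred on $[s,t]$ is
\[
J_{s,t}=\int_s^t[\langle S_rX_r,X_r\rangle+|u_r|^2]\,dr .
\]
We call the equation \emph{unforced} when $f$, $g^i$ and $\nu$ are set to zero. The basic assumption of \cite{GM}, in the form given in \cite{LT}, is that $S$ is uniformly positive and that the unforced equation, started at any time $t$ from any $x$, admits a control with
\begin{equation}\label{stabGM}
\E^{\F_t}J_{t,\infty}\le M|x|^2 .
\end{equation}
The ergodic limit
\begin{equation}\label{limiteGM}
\liminf_{\alpha\to0}\;2\alpha\inf_u\E\int_0^\infty e^{-2\alpha t}\,dJ_{0,t}
\end{equation}
is then expressed through the BSRE and a dual backward equation. Stationary coefficients are treated in \cite{GM2} and random periodic ones in \cite{WZ}. Lin and Touzi \cite{LT} have recently characterized the ergodic value and an optimal feedback under \eqref{stabGM}, for general bounded coefficients.

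These feedbacks are built from conditional expectations of the future coefficients. To apply them one must know the law of the coefficients and observe the noise that drives them. A controller that follows a single trajectory may have neither. In this paper we show that the ergodic problem can be solved without this knowledge.

The controller measures an output $Y_t=G_tX_t+v_t\in\R^l$, the running cost, and a side signal $Z_t$ with values in a compact metric space $\Z$. The signal may carry anything from no information to full information. The coefficients are bounded and stationary, and otherwise arbitrary. We assume that \emph{some} regular sampled feedback stabilizes the unforced equation in mean square (hypothesis \ref{hypstab}). We construct \emph{one} randomized controller $\pi^*$, which depends only on $k$, $l$ and $\Z$. To each system we attach a shift invariant value $\lambda$, constant in the ergodic case, and we prove the following.
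\begin{enumerate}
\item \emph{Unobserved coefficients} (theorem \ref{teonascosto}). Let $\nu>0$, and let $\pi$ be any controller with the same measurements, possibly designed with complete knowledge of the law. Then, almost surely,
\[
\limsup_{T\to\infty}\frac{J_{0,T}(\pi^*)}{T}\le\lambda\le\limsup_{T\to\infty}\frac{J_{0,T}(\pi)}{T}.
\]
The first inequality holds for every $x$, and the second for almost every $x$.
\item \emph{Full information} (theorem \ref{teopieno}). Let $\nu=0$ and let $Z$ generate the filtration; the noise may be degenerate. For every $x$ and every adapted control $u$, almost surely,
\[
\lim_{T\to\infty}\frac{J_{0,T}(\pi^*)}{T}=\lambda\le\liminf_{T\to\infty}\frac{J_{0,T}(u)}{T}.
\]
Moreover $\E\lambda$ is the value \eqref{limiteGM}.
\item \emph{Sharpness} (theorem \ref{teocontro}). Under \eqref{stabGM} alone, no controller can even keep the average cost finite for all stationary ergodic systems.
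\end{enumerate}
In (1) the control affects both the state and what is learned about the coefficients, so this is a dual control problem and there is no Riccati equation for it. The existence of an optimal controller is part of the statement. The results are almost sure and asymptotic: we give no rate, and no bound on the expected cost of $\pi^*$.

Optimal adaptive linear quadratic control is well understood for \emph{constant} unknown matrices, see \cite{CK}, \cite{DGP} and the recent \cite{LZ}. Random coefficients of unknown law have been treated when they are observed and are either independent in time \cite{DMZ} or driven by a finite Markov chain \cite{Sat}. For unobserved time-varying parameters there are stability and performance results for special models, see \cite{MC} and \cite{Guo}. For arbitrary time-varying matrices sublinear regret is impossible in general \cite{MGSH}. Universality over all stationary ergodic processes is classical for prediction and investment, where decisions do not affect the future, see Algoet \cite{Al}. With bounded costs it has been extended to finite-order Markov environments on finite alphabets \cite{FMVW} and to countable classes of environments from which one can always recover \cite{RH}. We know of no earlier optimality result that covers general stationary coefficients of unknown law, observed or not.

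The controller does not estimate the law. It selects among countably many periodic controllers by the bandit algorithm Exp3 of \cite{ACFS}, on rounds of growing length as in \cite{dFM} and \cite{PH}. It looks for a stabilizing feedback by running through a dense list, an idea due to M{\aa}rtensson \cite{Ma}. The closest scheme is that of \cite{Li}, which combines Exp3 with a stability test. There the noise is bounded, and the comparison is with the best incrementally stable member of a finite pool.

Two further difficulties arise here. First, stability holds only in mean square, so even a good controller has heavy-tailed excursions, and the ergodic theorem comes with no rate. We therefore interrupt each trial at suitable cost levels, and we use a test which a true stabilizer eventually passes and which certifies optimality for \emph{any} feedback that passes it. Second, the countable family must compete with all measurable controllers, including those that are unstable or succeed only with small probability. This is handled by a restarting argument (lemma \ref{lemmaboost}).

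The paper is organized as follows. Section 2 contains the setting and the basic estimates. In section 3 we define $\lambda$ and the periodic controllers, and in section 4 we construct $\pi^*$ and prove that its cost is at most $\lambda$. Sections 5 and 6 prove that $\lambda$ cannot be improved, under partial and full information respectively. Section 7 gives the counterexample.

\section{Preliminary results}

\subsection{The state equation and the controllers}
Let $(\Omega,\mathcal E,\Pr)$ be a complete probability space with an invertible measure preserving map $\theta$ and a complete filtration $(\F_t)_{t\in\R}$ such that $\F_{t+1}=\theta^{-1}\F_t$. Let $W$ be a two-sided $d$-dimensional $(\F_t)$-Brownian motion whose increments are shifted by one time unit under $\theta$. A process $\xi$ is called \emph{stationary} if $\xi_{t+1}=\xi_t\circ\theta$. This covers stationarity in the usual sense, and random periodicity with period one.

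We denote by $\I$ the $\sigma$-field of the $\theta$-invariant events of $\F_\infty$. If $\Omega'\in\I$, the quantity $\E|\one_{\Omega'}-\E^{\F_s}\one_{\Omega'}|$ does not depend on the integer $s$ and tends to zero. Hence $\I\subset\F_0$.

The space also carries a two-sided $n$-dimensional Brownian motion $V$, whose increments are shifted by $\theta$, and a $\theta$-invariant sequence $\zeta=(\zeta_m)$ of independent uniform variables, used for randomization. We assume that $\F_\infty$, $V$ and $\zeta$ are independent. The $\sigma$-field $\G_t$ is generated by $\F_t$, by $\zeta$ and by the increments of $V$ up to time $t$. We write $\|\xi\|_{p,s}=(\E^{\G_s}|\xi|^p)^{1/p}$.

\begin{hypothesis}\label{genhyp} $\ $
\begin{enumerate}
\item[A1)] The processes $A,B,C^i,D^i,f,g^i,S,G,v$ are bounded, $(\F_t)$-progressive and stationary. The $\Z$-valued process $Z$ is $(\F_t)$-adapted and stationary.
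\item[A2)] $S$ is symmetric and $S\ge\eps_0I$ for some $\eps_0>0$.
\end{enumerate}
\end{hypothesis}

A \emph{control} is a $(\G_t)$-progressive process with locally square integrable paths. Initial states at time $s$ are $\G_s$-measurable. For integer $t$ we put $c_t=J_{t-1,t}$. The letter $K$ denotes constants that depend only on the system, unless more is indicated.

The \emph{record} at a rational time $t\ge0$ is
\[
O_t=\big((Z_s)_{s\in\Q,\,s\le t},\ (Y_s,J_{0,s})_{s\in\Q\cap[0,t]}\big),\qquad Y_s=G_sX_s+v_s .
\]
Allowing infinite values for the real coordinates, we regard $O_t$ as a point of a compact metrizable product space $\mathcal O_t$.

\begin{definition}\label{defcontr}
A \emph{controller} consists of a grid of rational times $0=t_0<t_1<\cdots\to\infty$, containing the nonnegative integers, and of Borel maps $F_i$. It applies $u_t=F_i(O_{t_i},\zeta)$ on $(t_i,t_{i+1}]$. It is \emph{deterministic} if it does not use $\zeta$.
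\end{definition}

The grid may become arbitrarily fine as time grows. On $[t_i,t_{i+1}]$ the state is an affine function of $(X_{t_i},F_i)$, whose coefficients are continuous processes that do not depend on the controller. So all closed loop trajectories are defined outside a single null set, and they are measurable in the initial state. A controller is \emph{started at} an integer time $s$ by shifting its grid and its record by $s$, the cost being counted from $s$. By stationarity, conditional estimates at time $0$ carry over to all integer times, and hence to integer-valued stopping times.

For each rational $t\ge0$ fix a countable dense subset of $C(\mathcal O_t,\R^k)$ made of functions of finitely many coordinates. An \emph{elementary controller} of integer length $L$ is a deterministic controller on $[0,L]$ whose maps belong to these sets, or one such controller of length $L-1$ preceded by a unit interval of zero control. There are countably many elementary controllers.

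\subsection{Estimates for arbitrary controls}
Let $\mathsf M$ be the local martingale part of $X$. Comparing $X_t$ with the state of least norm on $[s,s+L]$, we get from A1) and A2), for $L\ge1$,
\begin{equation}\label{osc}
\begin{gathered}
\sup_{[s,s+L]}|X|^2\le K_L(1+J_{s,s+L})+K\sup_{[s,s+L]}|\mathsf M-\mathsf M_s|^2,\\
\langle\mathsf M\rangle_t-\langle\mathsf M\rangle_s\le K(t-s+J_{s,t}).
\end{gathered}
\end{equation}
Let $\Gamma\ge1$. Stop $\mathsf M$ when $J_{t-1,\cdot}$ reaches $\Gamma$ and apply the Burkholder--Davis--Gundy inequality. For every control and every integer $t\ge1$ this gives
\begin{equation}\label{quarto}
\E^{\G_{t-1}}\big[|X_t|^4\one_{\{c_t\le\Gamma\}}\big]\le K\,\E^{\G_{t-1}}(1+c_t\wedge\Gamma)^2 .
\end{equation}
By Markov's inequality, and by summing over dyadic values of $\Gamma$,
\begin{equation}\label{statocosto}
\Pr(|X_t|^4>y,\ c_t\le\Gamma)\le\frac{K\Gamma^2}{y},\qquad \E\frac{|X_t|^4}{(1+c_t)^3}\le K .
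\end{equation}

We shall try out controllers that may destabilize the system, so we need a rule to interrupt them. Fix an integer $\ell\ge1$ and levels $1\le\Gamma\le\Lambda$. The \emph{guarded run} with parameters $(\ell,\Gamma,\Lambda)$ of a controller started at $s$ follows that controller, subject to two rules.
\begin{itemize}
\item If the next constant piece would bring $\int|u|^2$ over the current unit interval above $\Gamma$, the control is zero for the rest of that interval, and an \emph{alarm} is raised at its end.
\item An alarm is raised at an integer time $t>s$ if $c_t>\Gamma$ or $J_{s,t}>\Lambda$.
\end{itemize}
The run ends at the time $\sigma$ of the first alarm, and at $\sigma=s+\ell$ at the latest. There is no alarm exactly when the unguarded trajectory satisfies $\max_{s<t\le s+\ell}c_t\le\Gamma$ and $J_{s,s+\ell}\le\Lambda$. In that case the two trajectories coincide.

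\begin{lemma}\label{lemmaguardia}
Every guarded run satisfies $J_{s,\sigma}\le\Lambda+c_\sigma$ and
\[
\|X_\sigma\|^2_{4,s}+\|c_\sigma\|_{2,s}\le K\big(|X_s|^2+\sqrt{\Gamma(\ell+\Lambda)}\big).
\]
\end{lemma}
\Dim The first bound is clear. For $t>s$ put $\xi_t=(1+c_t\wedge\Gamma)^2\one_{\{t\le\sigma\}}$. On $\{\sigma>t\}$ we have $\int_t^{t+1}|u|^2\le c_{t+1}\wedge\Gamma$. So the usual fourth moment estimate for \eqref{stato} gives, on this event,
\[
\E^{\G_t}\big[|X_{t+1}|^4+c_{t+1}^2\big]\le K\big(|X_t|^4+\E^{\G_t}\xi_{t+1}\big).
\]
For $t>s$ the event $\{\sigma>t\}$ is contained in $\{\sigma>t-1,\ c_t\le\Gamma\}$. Hence $\E^{\G_s}[|X_t|^4\one_{\{\sigma>t\}}]\le K\E^{\G_s}\xi_t$ by \eqref{quarto}. Summing over $t$,
\[
\E^{\G_s}\big[|X_\sigma|^4+c_\sigma^2\big]\le K\Big(|X_s|^4+\E^{\G_s}\sum_t\xi_t\Big).
\]
Finally $\sum_t\xi_t\le2\Gamma(\ell+\Lambda+\Gamma)$.
\finedim

\subsection{Stabilizability}
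\begin{definition}
A \emph{regular feedback} $\kappa$ with integer period $L_0$ consists of a finite rational grid of $[0,L_0]$, containing the integers, and of continuous maps $\kappa_i:(\R^l)^{i+1}\times\Z^{i+1}\to\R^k$. Each $\kappa_i(y,z)$ is positively homogeneous of degree one and Lipschitz in $y$, uniformly in $z$. The feedback applies
\[
u_t=\kappa_i(Y_{t_0},\dots,Y_{t_i},Z_{t_0},\dots,Z_{t_i}),\qquad t\in(t_i,t_{i+1}],
\]
and starts afresh after each period.
\end{definition}

\begin{hypothesis}\label{hypstab}
There are a regular feedback $\kappa$, with period $L_0$, and a number $\rho<1$ such that the unforced equation with $v=0$, controlled by $\kappa$, satisfies $\E^{\F_0}|X_{L_0}|^2\le\rho|x|^2$ for every $x\in\R^n$.
\end{hypothesis}

Hypotheses \ref{genhyp} and \ref{hypstab} are in force until the end of section 6. Neither $\kappa$ nor any of the constants is known to the controller.

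\begin{remark}\label{esempi}
Hypothesis \ref{hypstab} holds in the following situations.

(a) Under the dissipativity condition $A+A^*+\sum_i(C^i)^*C^i\le-\delta I$, $\delta>0$, of \cite{GM}, one can take $\kappa=0$, whatever the measurements are.

(b) Let $Y=X$, and suppose that a continuous gain $u_t=\Theta(Z_t)X_t$ gives $\E^{\F_0}|X_t|^2\le Ke^{-\delta t}|x|^2$ in the unforced equation. Suppose that $\E^{\F_s}|\Theta(Z_t)-\Theta(Z_s)|^2\to0$ uniformly as $t-s\downarrow0$. By Gronwall's lemma the same gain, sampled on a fine grid, satisfies the hypothesis. This covers unobserved coefficients for which some constant gain is stabilizing, and observed finite Markov chains with stabilizing mode dependent gains.

(c) In diffusion factor models, condition \eqref{stabGM} suffices. Let $A,B,C^i,D^i$ be continuous functions of a stationary diffusion $\chi$ on a torus, driven by $W$ and with Lipschitz coefficients. Let $Y=X$ and $Z=(\chi,Z^W)$, where
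\begin{equation}\label{ZW}
Z^W_t=\big(\tanh(W^i_t-W^i_{t-r})\big)_{i\le d,\ r\in\Q_+}.
\end{equation}
Assume \eqref{stabGM}, with one constant $M$, for the factor started at each point $z$. For a basis vector $x$ and $L\ge2$ it yields a control with $\E|X_t|^2\le K/L$ at some $t\le L-1$. Applying \eqref{stabGM} again from $t$ gives $\E|X_L|^2\le K/L$. Fix $L$ large, and approximate this control by a step process whose values are continuous functions of finitely many past samples of $Z^W$, involving only increments after time $0$. The bound persists, with $2K$, for all starting points near $z$. Combine these controls linearly in $X_0$ and by a partition of unity in $\chi_0$. The result is a regular feedback, and by convexity it satisfies $\E^{\F_0}|X_L|^2\le2nK|x|^2/L$.
\end{remark}

For each period and grid choose countably many regular feedbacks that are dense for the uniform norm on $\{|y|\le1\}$. The union of these sets is a countable family $\K$, which does not depend on the system.

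\begin{lemma}\label{lemmastab}
There are $\kappa^*\in\K$, $p\in(2,3]$ and $a>0$ such that, when $\kappa^*$ is started at an integer time $s$ in equation \eqref{stato},
\begin{equation}\label{St}
\|X_{s+t}\|^2_{p,s}+\|c_{s+t}\|_{p/2,s}\le K(1+e^{-at}|X_s|^2),\qquad t=1,2,\dots
\end{equation}
Moreover the unforced equation with $v=0$, controlled by $\kappa$, satisfies
\begin{equation}\label{St0}
\E^{\G_0}\big[|X_t|^2+|u_t|^2\big]\le Ke^{-at}|X_0|^2,\qquad t>0 .
\end{equation}
\end{lemma}
\Dim Let $X$ be the unforced trajectory under $\kappa$. It depends on $X_0$ in a Lipschitz way in mean square, so hypothesis \ref{hypstab} extends to $\G_0$-measurable $X_0$. Also $\|\sup_{[0,L_0]}|X|\|_{4,0}\le K|X_0|$. Iteration gives \eqref{St0}. Interpolating between the exponents $2$ and $4$, we find $p\in(2,3]$ and $\rho_1<1$ with $\|X_{L_0}\|_{p,0}\le\rho_1|X_0|$.

Take $\kappa^*\in\K$ on the same grid with $|\kappa^*_i(y,z)-\kappa_i(y,z)|\le\eta|y|$, where $\eta\le1$. Let $X^*$ solve \eqref{stato} under $\kappa^*$ from the same initial state. Since $|\kappa^*_i(y^*,z)-\kappa_i(y,z)|\le\eta|y|+K|y^*-y|$, induction over the grid gives
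\[
\Big\|\sup_{[0,L_0]}|X^*-X|\Big\|_{4,0}\le K(1+\eta|X_0|).
\]
For small $\eta$ we get $\|X^*_{L_0}\|_{p,0}\le\rho_2|X_0|+K$ with $\rho_2<1$. Iterating, and using the fourth moment bound within each period, we obtain \eqref{St}.
\finedim

\section{The ergodic value and the periodic controllers}

We define the value through finite horizon problems, in terms of probabilities. That it is the optimal ergodic cost will be proved in sections 5 and 6.

\begin{definition}\label{defatt}
A rational $q>0$ is \emph{attainable} on $\Omega'\in\I$ if the following holds. For every $\eps\in(0,1)$ there are elementary controllers of arbitrarily large length $L$, each with an $\F_0$-measurable variable $h\in[0,1]$, such that $\E[h\one_{\Omega'}]\le\eps$ and, for every initial state,
\[
\Pr^{\G_0}\big(J_{0,L}>(q+\eps)L\ \text{ or }\ |X_L|^2>\eps L\big)\le h\qquad\text{on }\{|X_0|^2\le1/\eps\}.
\]
The \emph{ergodic value} $\lambda$ is the essential infimum, over all such pairs $(q,\Omega')$, of the variables equal to $q$ on $\Omega'$ and to $+\infty$ elsewhere.
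\end{definition}

The variable $\lambda$ is $\I$-measurable, so it is constant if $\theta$ is ergodic on $\F_\infty$.

An elementary controller of length $L$, a rational $q>0$ and a feedback in $\K$ determine a \emph{periodic controller}, with period $\bar L=L+\lceil\sqrt L\rceil$. Started at an integer time $s$, it applies $u=0$ until the first multiple of $\bar L$ not smaller than $s$. In each subsequent period it makes a guarded run of the elementary controller with parameters $(L,(q+1)L,(q+1)L)$, and then applies the feedback until the period ends. There are countably many periodic controllers.

\begin{proposition}\label{propper}
Let $q$ be attainable on $\Omega'$ and let $\delta>0$. There are a periodic controller, a constant $K_*$ and a bounded $\F_0$-measurable $\phi\ge0$ with $\E[\phi\one_{\Omega'}]\le\delta$, such that for every starting time $s$, every initial state and every integer $\ell\ge1$,
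\begin{align}
\E^{\G_s}\sum_{t=1}^{\ell}c_{s+t}^{p/2}&\le K_*(\ell+|X_s|^p),\label{per1}\\
\E^{\G_s}J_{s,s+\ell}&\le q\ell+K_*(1+|X_s|^2)+\bar L\,\E^{\F_s}\!\!\sum_{s\le i\bar L<s+\ell}\!\!\phi\circ\theta^{i\bar L}.\label{per2}
\end{align}
\end{proposition}
\Dim Fix $\eps$ and take the elementary controller of definition \ref{defatt}, with $L\ge\eps^{-2}$ large, together with $q$ and $\kappa^*$. In this proof $K$ may depend on $q$, but not on $\eps$, $L$ or the elementary controller.

Consider one period, starting at time $0$ from $\xi$. Lemma \ref{lemmaguardia} gives $\|X_\sigma\|^2_{4,0}+\|J_{0,\sigma}\|_{2,0}\le K(L+|\xi|^2)$. After $\sigma$ the feedback $\kappa^*$ acts for at least $\sqrt L$ time units. Hence, by \eqref{St} and for large $L$,
\begin{equation}\label{unperiodo}
\|J_{0,\bar L}\|_{p/2,0}\le K(L+|\xi|^2),\qquad \|X_{\bar L}\|^2_{p,0}\le K+\tfrac12|\xi|^2 .
\end{equation}
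Suppose $|\xi|^2\le1/\eps$. Outside an event of conditional probability at most $h$ there is no alarm, $J_{0,L}\le(q+\eps)L$ and $|X_L|^2\le\eps L$. The rest of the period then has conditional mean cost at most $K(\sqrt L+\eps L)$. On the exceptional event we use \eqref{unperiodo} and H\"older's inequality. If instead $|\xi|^2>1/\eps$, we use \eqref{unperiodo} and $L+|\xi|^2\le2\eps L|\xi|^2$. In both cases
\begin{equation}\label{costoperiodo}
\E^{\G_0}J_{0,\bar L}\le L\big[q+K\eps(1+|\xi|^2)+Kh^{1-2/p}\big].
\end{equation}

Now start at time $s$, and let $\xi_0,\xi_1,\dots$ be the states at the beginning of the successive periods. By \eqref{unperiodo}, $\|\xi_i\|^2_{p,s}\le K+2^{-i}K_*(1+|X_s|^2)$, where $K_*$ accounts for the initial wait. The first bound in \eqref{unperiodo} now gives \eqref{per1}. Summing \eqref{costoperiodo} gives \eqref{per2} with $\phi=K\eps+Kh^{1-2/p}$. By Jensen's inequality $\E[\phi\one_{\Omega'}]\le K\eps+K\eps^{1-2/p}$, which is at most $\delta$ for small $\eps$.
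\finedim

\section{Synthesis of the universal controller}

Enumerate the periodic controllers as $\pi_1,\pi_2,\dots$, and fix a list in which every element of $\K$ occurs infinitely often. At each moment one entry of this list is the \emph{candidate} stabilizer, initially the first.

Time is divided into stages $N=1,2,\dots$. In stage $N$ we put
\[
\ell=4^N,\qquad b=2^{\sqrt N},\qquad\gamma=2^{-N/6}.
\]
Thus $b$ grows faster than any power of $N$ and more slowly than any positive power of $\ell$. Stage $N$ consists of $2^N$ rounds, each of length $\ell+2^N$. Rounds are numbered consecutively over all stages, and round $m$ occupies the deterministic interval $[\tau_m,\tau_{m+1}]$, with $\tau_1=0$. In round $m$ the controller $\pi^*$ acts as follows.

\begin{enumerate}
\item \emph{Choice.} Using $\zeta_m$, draw $I_m\in\{1,\dots,N\}$ with probabilities $\widetilde w_m(j)=(1-\gamma)w_m(j)+\gamma/N$. Here $w_m$ is the probability vector proportional to $\exp(-2^{-N/2}\sum_{m'}\widehat z_{m'}(j))$, the sum being over the earlier rounds of the same stage.
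\item \emph{Trial.} Make a guarded run of $\pi_{I_m}$ with parameters $(\ell,\ell/b,b\ell)$. Put $z_m=1$ if there is an alarm, and $z_m=J_{\tau_m,\tau_m+\ell}/(2b\ell)$ otherwise, so that $z_m\in[0,1]$. Put $\widehat z_m(j)=z_m\one_{\{I_m=j\}}/\widetilde w_m(j)$.
\item \emph{Recovery.} From the end $\sigma$ of the trial until $\tau_{m+1}$, apply the candidate.
\item \emph{Test.} Compute
\[
R_m=(J_{\tau_m,\tau_{m+1}}-2b\ell z_m)^+,\qquad
\Delta_m=2^{-N}\Big(\frac{R_m}{\ell}+b\,\one_{\{c_{\tau_{m+1}}>\ell^{1/4}\}}\Big).
\]
Let $\tau_{m_0}$ be the time at which the candidate was installed, and put $c_0=0$. If $\Delta_{m_0}+\dots+\Delta_m>m_0^2(1+c_{\tau_{m_0}})^3$, replace the candidate by the next entry of the list.
\end{enumerate}

On a bounded time interval only finitely many grids can be in use, so $\pi^*$ is a controller in the sense of definition \ref{defcontr}. It needs no data from before time $0$: a sample of $Z$ at a negative time may be replaced by a fixed point of $\Z$. For each $\pi_j$ this affects only finitely many rounds, which play no role below.

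The variable $R_m$ is the part of the cost that is not charged to the trial. The next lemma shows that it is negligible, whether or not the final candidate is a true stabilizer.

\begin{lemma}\label{lemmatest}
Almost surely the candidate is replaced finitely many times and, as $N\to\infty$,
\begin{enumerate}
\item the sum of the $R_m$ over stage $N$ is $o(2^N\ell)$;
\item the number of rounds of stage $N$ with $|X_{\tau_m}|^4>\ell$ is $o(2^N/b)$.
\end{enumerate}
\end{lemma}
\Dim Suppose that $\kappa^*$ is installed at $\tau_{m_0}$. Consider the process in which it is never replaced; this agrees with the true process up to the replacement. Let $m\ge m_0$ and $U=c_\sigma+J_{\sigma,\tau_{m+1}}$. The parameters of the trial satisfy $\Gamma(\ell+\Lambda)\le2\ell^2$, so lemma \ref{lemmaguardia} and \eqref{St} give
\begin{gather*}
\|U\|_{p/2,\tau_m}\le K(\ell+|X_{\tau_m}|^2),\\
\|X_{\tau_{m+1}}\|^2_{p,\tau_m}+\|c_{\tau_{m+1}}\|_{p/2,\tau_m}\le K+Ke^{-a2^N}(\ell+|X_{\tau_m}|^2).
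\end{gather*}
If $m_0$ is large, the last expression is at most $K+\frac12|X_{\tau_m}|^2$. Therefore
\begin{equation}\label{momentiinizio}
\E^{\G_{\tau_{m_0}}}|X_{\tau_m}|^p\le K(1+|X_{\tau_{m_0}}|^p),\qquad m\ge m_0 .
\end{equation}

If there is no alarm, then $R_m$ is the cost of the recovery and $c_{\tau_m+\ell}\le\ell/b$. By \eqref{St} and \eqref{quarto}, this case contributes at most $K(2^N+\ell/b)$ to $\E^{\G_{\tau_m}}R_m$. If there is an alarm, then $R_m\le(U-b\ell)^+\le U^{p/2}(b\ell)^{1-p/2}$. Using Markov's inequality for $c_{\tau_{m+1}}$, we obtain
\[
\E^{\G_{\tau_m}}\Delta_m\le K2^{-N}\big(2^{-N}+b^{-1}+b^{1-p/2}+b\ell^{-1/4}\big)(1+|X_{\tau_m}|^p).
\]
The first bracket is summable in $N$. By \eqref{momentiinizio}, the conditional mean of $\sum_{m\ge m_0}\Delta_m$ is thus at most $K(1+|X_{\tau_{m_0}}|^4)$. By Markov's inequality and \eqref{statocosto},
\[
\Pr(\kappa^*\text{ is installed at }\tau_{m_0}\text{ and later replaced})\le K/m_0^2 .
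\]
So $\kappa^*$ is almost surely replaced finitely often. Since it occurs infinitely often in the list, there are finitely many replacements in all.

The last candidate passes every test, so $\sum_m\Delta_m<\infty$, and the sum over stage $N$ tends to zero. This gives (1). It also shows that $c_{\tau_m}>\ell^{1/4}$ in only $o(2^N/b)$ rounds of stage $N$. Let $n_N$ count the rounds of stage $N\ge2$ with $c_{\tau_m}\le\ell^{1/4}$ and $|X_{\tau_m}|^4>\ell$. By \eqref{statocosto}, $\E\sum_Nb2^{-N}n_N\le K\sum_Nb\ell^{-1/2}<\infty$. This proves (2).
\finedim

Let $z_m(j)$ be the value that $z_m$ would take if $\pi_j$ were tried from the actual state $X_{\tau_m}$, and put $\mu_m(j)=\E^{\G_{\tau_m}}z_m(j)$. In the rest of this section $\sum'$ denotes a sum over an initial string of rounds of stage $N$, and all estimates are uniform over such strings. The next lemma is the usual analysis of Exp3, see \cite{ACFS}.

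\begin{lemma}\label{lemmabandit}
Almost surely, for every $j$, $\ \sum'z_m\le\sum'\mu_m(j)+o(2^N/b)$.
\end{lemma}
\Dim We have $0\le\widehat z_m(j)\le N/\gamma$. Apply $e^{-y}\le1-y+y^2/2$ to the normalizing sum of the weights, and bound that sum from below by its $j$-th term. This gives
\[
{\sum}'\langle w_m,\widehat z_m\rangle\le{\sum}'\widehat z_m(j)+2^{N/2}\log N+\tfrac12\,2^{N/2}N^2\gamma^{-2}.
\]
Moreover $z_m=\langle\widetilde w_m,\widehat z_m\rangle\le\langle w_m,\widehat z_m\rangle+\frac\gamma N\sum_{i\le N}\widehat z_m(i)$.

Let $\mathcal H_m$ be defined like $\G_{\tau_m}$, but with only $\zeta_1,\dots,\zeta_{m-1}$ in place of $\zeta$. Since $z_m(i)$ does not involve $\zeta_m,\zeta_{m+1},\dots$, we have $\E[\widehat z_m(i)|\mathcal H_m]=\mu_m(i)\le1$. By Doob's inequality, the probability that $|\sum'(\widehat z_m(i)-\mu_m(i))|>2^{5N/6}$ for some string and some $i\le N$ is at most $N^32^{-N/3}$. This is summable. So almost surely, for large $N$, $\sum'z_m\le\sum'\mu_m(j)+KN^22^{5N/6}$.
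\finedim

We can now prove the main result of this section. It requires no assumption on the measurements beyond hypotheses \ref{genhyp} and \ref{hypstab}, and none on $\nu$.

\begin{theorem}\label{teosup}
Under hypotheses \ref{genhyp} and \ref{hypstab}, for every $x\in\R^n$,
\[
\limsup_{T\to\infty}\frac{J_{0,T}(\pi^*)}{T}\le\lambda\qquad\Pr\text{-a.s.}
\]
\end{theorem}
\Dim Let $q$ be attainable on $\Omega'$ and let $\delta>0$. Take $\pi_j$, $\bar L$ and $\phi$ from proposition \ref{propper}, and put
\[
\Sigma_m=\bar L\sum_{\tau_m\le i\bar L<\tau_{m+1}}\phi\circ\theta^{i\bar L}.
\]
Suppose that $|X_{\tau_m}|^4\le\ell$. By \eqref{per1} and the inequalities of Markov and Jensen, a trial of $\pi_j$ raises an alarm with conditional probability at most
\[
2K_*\big(\ell\,(b/\ell)^{p/2}+b^{-p/2}\big).
\]
This is $o(1/b)$ because $p>2$. Together with \eqref{per2} it gives
\[
2b\ell\mu_m(j)\le q\ell+\E^{\F_{\tau_m}}\Sigma_m+o(\ell),
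\]
with a deterministic error term. In the remaining rounds we use $\mu_m(j)\le1$ and lemma \ref{lemmatest}(2).

The variable $\Sigma_m$ is $\F_{\tau_{m+1}}$-measurable and bounded by a constant times $\ell$. By Doob's inequality and the Borel--Cantelli lemma, $\sum'(\E^{\F_{\tau_m}}\Sigma_m-\Sigma_m)=O(2^{3N/4}\ell)$ almost surely. Since $J_{\tau_m,\tau_{m+1}}\le2b\ell z_m+R_m$, lemmas \ref{lemmatest} and \ref{lemmabandit} yield
\[
{\sum}'J_{\tau_m,\tau_{m+1}}\le{\sum}'(q\ell+\Sigma_m)+o(8^N).
\]
We add these inequalities over the stages. Stage $N\ge2$ begins after time $8^{N-1}$, and $\tau_{m+1}/\tau_m\to1$. Hence
\[
\limsup_{T\to\infty}\frac{J_{0,T}(\pi^*)}{T}\le q+\bar\phi,\qquad\bar\phi=\lim_{r\to\infty}\frac1r\sum_{i<r}\phi\circ\theta^{i\bar L},
\]
where the limit exists by Birkhoff's theorem. As $\Omega'$ is invariant, $\E[\bar\phi\one_{\Omega'}]=\E[\phi\one_{\Omega'}]\le\delta$. The left hand side does not depend on $\delta$, so it is at most $q$ almost surely on $\Omega'$. The claim follows from the definition of $\lambda$.
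\finedim

\section{Ergodic control with unobserved coefficients}

In this section $\nu>0$ and the measurements are arbitrary. We show that no controller does better than $\lambda$. The additive noise lets us compare different initial states.

Let $\Phi$ be the fundamental matrix of the unforced equation with $u=0$. If $u=0$ on $[0,1]$, then
\[
X_1=\Phi_1X_0+\psi+\nu\,\Phi_1\int_0^1\Phi_t^{-1}dV_t,
\]
where $\psi$ is $\F_1$-measurable and does not depend on $X_0$. Given $\F_\infty\vee\G_0$, the state $X_1$ therefore has a nondegenerate Gaussian density $\varphi(\omega,X_0,\cdot)$. Its mean is affine in $X_0$, and its covariance does not depend on $X_0$. Put
\[
\underline\varphi_R(\omega,y)=\inf_{|x|\le R}\varphi(\omega,x,y),\qquad\overline\varphi_R(\omega,y)=\sup_{|x|\le R}\varphi(\omega,x,y).
\]
For almost every $\omega$, $\underline\varphi_R$ is strictly positive and $\overline\varphi_R$ is integrable in $y$.

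Let $\pi$ be a deterministic controller and $\mathcal A$ a Borel property of the trajectory $(X,J)$. Let $Q(\omega,y)$ be the conditional probability, given $\F_\infty$, that $\mathcal A$ holds when $\pi$ is started at time $0$ from $y$. Suppose that $u=0$ on $[s,s+1]$ and that $\pi$ is started at $s+1$. By the independence of the increments of $V$, the conditional probability that the resulting trajectory has property $\mathcal A$, given $\F_\infty\vee\G_s$, is
\begin{equation}\label{trasferimento}
\int_{\R^n}Q(\theta^{s+1}\omega,y)\,\varphi(\theta^s\omega,X_s,y)\,dy .
\end{equation}

In the next two lemmas we fix a rational $q>0$. For a deterministic controller $\pi$, started from a standard Gaussian state $X_0$ that is a function of $\zeta$, we write
\[
E_\pi=\Big\{\limsup_{T\to\infty}J_{0,T}(\pi)/T<q\Big\}.
\]
We fix one such $\pi$ and put $\Omega_0=\{\Pr(E_\pi|\F_\infty)>0\}$ and $\Omega'=\{\Pr(\Omega_0|\I)>0\}$. Up to null sets, $E_\pi\subset\Omega_0\subset\Omega'$. The first lemma says that a positive probability of success can be raised to near certainty.

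\begin{lemma}\label{lemmaboost}
The supremum of $\Pr(\Omega'\cap E_{\pi'})$ over all deterministic controllers $\pi'$ equals $\Pr(\Omega')$.
\end{lemma}
\Dim Call the supremum $\beta$, and suppose that $\delta=\Pr(\Omega')-\beta>0$. Since $\Pr(\Omega_0|\I)>0$ on $\Omega'$, there is $\delta_1>0$ such that $\E[\one_F\Pr(\Omega_0|\I)]\ge4\delta_1$ for every event $F\subset\Omega'$ with $\Pr(F)\ge\delta/2$. Choose $R$ with $K/R^2<\delta_1$, where $K$ is the constant in \eqref{St}.

Let $Q$ correspond to $\pi$ and to the property that defines $E_\pi$, and put
\[
\underline Q(\omega)=\int Q(\theta\omega,y)\,\underline\varphi_R(\omega,y)\,dy .
\]
This is positive on $\theta^{-1}\Omega_0$. Choose $\eta>0$ with $\Pr(\theta^{-1}\Omega_0\cap\{\underline Q<\eta\})<\delta_1$.

By the definition of $\beta$ there are a deterministic controller $\pi'$ and numbers $q'<q$, $H<\infty$ such that the time $\tau=\min\{t\in\mathbb N:J_{0,t}(\pi')>q't+H\}$ satisfies
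\[
\Pr(\Omega'\cap\{\tau=\infty\})>\beta-\eta\delta_1 .
\]
Since $\{\tau=\infty\}\subset E_{\pi'}$, this probability is at most $\beta$. So there is an integer $s_0$ for which $F=\Omega'\cap\{\tau\le s_0\}$ has probability at least $\delta/2$.

For an integer $s>s_0$ define a controller $\pi''$ as follows. It follows $\pi'$ up to $s_0$, and goes on following it if $\tau>s_0$. Otherwise it applies $\kappa^*$ on $[s_0,s]$, applies zero on $[s,s+1]$, and then starts $\pi$. By \eqref{trasferimento},
\begin{equation}\label{guadagno}
\Pr(\Omega'\cap E_{\pi''})>\beta-\eta\delta_1+\eta\,\Pr\big(F\cap\{|X_s|\le R\}\cap\{\underline Q\circ\theta^s\ge\eta\}\big).
\end{equation}
By \eqref{St}, the conditional Markov inequality and bounded convergence, $\Pr(F\cap\{|X_s|>R\})<\delta_1$ for large $s$. By the ergodic theorem, the Ces\`aro limit of $\Pr(F\cap\theta^{-s-1}\Omega_0)$ is $\E[\one_F\Pr(\Omega_0|\I)]\ge4\delta_1$. So for some $s$ the last probability in \eqref{guadagno} is at least $\delta_1$. This contradicts the definition of $\beta$.
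\finedim

\begin{lemma}\label{lemmaatt}
The level $q$ is attainable on $\Omega'$.
\end{lemma}
\Dim Fix $\eps\in(0,1)$, and let $\mathcal A_L$ be the event $\{J_{0,L}<qL,\ |X_L|^2<\eps L\}$.

\emph{Step 1: a finite horizon.} For $i\ge1$ take $\pi'$ with $\Pr(\Omega'\setminus E_{\pi'})<2^{-i}$. On $E_{\pi'}$ we have $J_{0,L}<qL$ for all large $L$, and the integers $L$ with $c_L>\sqrt L$ have density zero. Hence $\liminf_L\Pr(E_{\pi'}\cap\{c_L>\sqrt L\})=0$. By \eqref{statocosto}, $\Pr(|X_L|^2\ge\eps L,\ c_L\le\sqrt L)\to0$. So there is $L_i\ge i$ with $\Pr(\Omega'\setminus\mathcal A_{L_i})<2^{-i}$.

\emph{Step 2: an elementary controller.} On $[0,L_i]$ the controller $\pi'$ uses finitely many maps. By Lusin's theorem, each of them agrees with a continuous map outside a set of arbitrarily small measure for the law of the corresponding record under $\pi'$. By induction over the grid, the continuous maps produce the same trajectory as $\pi'$ outside an event of arbitrarily small probability. Next approximate these maps uniformly by elements of the fixed dense sets. Again by induction, the records converge almost surely, and so do $J_{0,L_i}$ and $X_{L_i}$. The inequalities in $\mathcal A_{L_i}$ are strict. So the bound $\Pr(\Omega'\setminus\mathcal A_{L_i})<2^{-i}$ holds for a controller with maps in the dense sets.

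\emph{Step 3: all bounded initial states.} Let $Q_i$ correspond to this controller and to the failure of $\mathcal A_{L_i}$. The bounds $2^{-i}$ are summable, so $Q_i\to0$ almost everywhere on $\Omega'\times\R^n$. Precede the controller by a unit interval of zero control, and let $|X_0|\le R=\eps^{-1/2}$. The first interval costs more than $\eps L_i$ with conditional probability at most $K/(\eps^2L_i)$. By \eqref{trasferimento}, the conditional bound in definition \ref{defatt} holds with $L=L_i+1$ and
\[
h_i=1\wedge\Big(\frac{K}{\eps^2L_i}+\E^{\F_0}\Big[1\wedge\int Q_i(\theta\,\cdot,y)\,\overline\varphi_R(\cdot,y)\,dy\Big]\Big).
\]
Since $\Omega'$ is invariant and belongs to $\F_0$, dominated convergence gives $\E[h_i\one_{\Omega'}]\to0$.
\finedim

\begin{theorem}\label{teonascosto}
Assume hypotheses \ref{genhyp} and \ref{hypstab}, and let $\nu>0$. Then:
\begin{enumerate}
\item for every controller $\pi$ and Lebesgue almost every $x$,
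\[
\limsup_{T\to\infty}\frac{J_{0,T}(\pi)}{T}\ge\lambda\qquad\Pr\text{-a.s.};
\]
\item the controller $\pi^*$ is optimal: almost surely its upper average cost is at most $\lambda$ for every given $x$, and equals $\lambda$ for almost every $x$;
\item the value $\lambda$ is bounded.
\end{enumerate}
\end{theorem}
\Dim Let $\pi$ be deterministic and $X_0$ Gaussian. For each rational $q>0$, lemma \ref{lemmaatt} shows that $\lambda\le q$ almost surely on $E_\pi$. So the inequality in (1) holds for the Gaussian initial state, and by Fubini's theorem for almost every $x$. A randomized controller is deterministic for each fixed value of its seed, so Fubini's theorem gives (1) in general. Statement (2) follows from (1) and theorem \ref{teosup}.

For (3) apply $\kappa^*$ from time $0$. By \eqref{St} there is a multiple $r$ of its period such that $\E^{\G_{ir}}|X_{(i+1)r}|^2\le K+\frac12|X_{ir}|^2$. For a large constant $K'$, the variables
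\[
J_{ir,(i+1)r}+K'\big(|X_{(i+1)r}|^2-|X_{ir}|^2\big)
\]
then have conditional means, given $\G_{ir}$, bounded above by a constant. They are bounded in $L^{p/2}$, with $p/2>1$. By the strong law for martingale differences, $\limsup_TJ_{0,T}(\kappa^*)/T$ is bounded by a constant. Now use (1).
\finedim

\section{Ergodic control with full information}

In this section we assume the following.

\begin{hypothesis}\label{hyppieno}
We have $\nu=0$ and, for every rational $t$, $\F_t$ is generated by $(Z_s)_{s\in\Q,\,s\le t}$ and the null sets.
\end{hypothesis}

In a Brownian filtration, as in \cite{GM}, \cite{GM2} and \cite{LT}, the second condition holds as soon as $Z$ contains the signal \eqref{ZW}. Controls are now $(\F_t)$-progressive; randomized controllers are covered by fixing the value of $\zeta$.

A \emph{stationary pair} is a stationary $(\F_t)$-progressive solution $(\bar X,\bar u)$ of the state equation on the whole line, with finite mean cost on $[0,1]$. We denote its costs by $\bar J_{s,t}$ and its output by $\bar Y$. By \eqref{osc}, $\bar X_t$ is square integrable. The comparison of the ergodic problem with a stationary one goes back to \cite{GM2}.

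\begin{lemma}\label{lemmastaz}
Every stationary pair satisfies $\lambda\le\E[\bar J_{0,1}|\I]$.
\end{lemma}
\Dim We show that each rational $q>0$ is attainable on $\Omega'=\{\E[\bar J_{0,1}|\I]<q\}$. Fix $\eps$ and $L$, and let $|X_0|^2\le1/\eps$. For two solutions of the state equation write
\[
\mathsf d(u,u')=\int_0^L\big(|X_t-X'_t|^2+|u_t-u'_t|^2\big)dt+|X_L-X'_L|^2 .
\]
Let $\kappa[y]$ be the control that the feedback of hypothesis \ref{hypstab} produces from an output path $y$. Consider the closed loop $u^0=\bar u+\kappa[Y-\bar Y]$. Then $X-\bar X$ solves the unforced equation under $\kappa$. By \eqref{St0},
\begin{equation}\label{inseguimento}
\E^{\G_0}\mathsf d(u^0,\bar u)\le K|X_0-\bar X_0|^2,
\end{equation}
with $K$ independent of $L$.

By hypothesis \ref{hyppieno}, continuous functions of finitely many past samples of $Z$ are dense in $L^2(\F_t)$. Using such functions, approximate $\bar u$ by an adapted step process $\widetilde u$ on a rational grid, and approximate $\bar Y$ by $\widetilde y$ at the sampling times of $\kappa$ in $[0,L]$. Let $\mathsf e$ be the sum of $\int_0^L|\widetilde u-\bar u|^2$ and of the squared errors at these times. Since $\kappa$ is Lipschitz, the closed loop $u^1=\widetilde u+\kappa[Y-\widetilde y]$ satisfies $\E^{\G_0}\mathsf d(u^1,u^0)\le K_L\E^{\F_0}\mathsf e$. We choose the approximation so that $K_L\E\mathsf e\le1$.

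The maps $F_i$ that define $u^1$ are continuous in finitely many samples of $Z$ and $Y$, and Lipschitz in the vector $y$ of samples of $Y$. Truncate each coordinate of $y$ at level $1/\eta$. The resulting maps are continuous on $\mathcal O_{t_i}$, so we can approximate them within $\eta$ by maps $F'_i$ from the fixed dense sets. This defines an elementary controller, with control $u^2$. We have $|F'_i-F_i|\le K\eta(1+|y|^2)$. The $F'_i$ have linear growth uniformly in $\eta\le1$, so the conditional fourth moments of the state are bounded uniformly in $\eta$ and $X_0$. Hence $\E^{\G_0}\mathsf d(u^2,u^1)\le1$ for small $\eta$.

Altogether $\E^{\G_0}\mathsf d(u^2,\bar u)\le H_L$, where $H_L$ is $\F_0$-measurable, does not depend on $X_0$, and has mean bounded uniformly in $L$. Choose $\eps'>0$, independent of $L$, so small that the three inequalities
\[
\bar J_{0,L}\le qL,\qquad|\bar X_L|^2\le\eps L/4,\qquad\mathsf d(u^2,\bar u)\le\eps'L
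\]
imply $J_{0,L}\le(q+\eps)L$ and $|X_L|^2\le\eps L$ for the trajectory of $u^2$. In definition \ref{defatt} we may then take
\[
h=1\wedge\Big(\Pr^{\F_0}\big(\bar J_{0,L}>qL\ \text{ or }\ |\bar X_L|^2>\eps L/4\big)+\frac{H_L}{\eps'L}\Big).
\]
By Birkhoff's theorem and stationarity, $\E[h\one_{\Omega'}]\to0$ as $L\to\infty$.
\finedim

For integer $L$, let $\V_L$ be the essential infimum of $\E^{\F_0}J_{0,L}$ over all controls \emph{and} all $\F_0$-measurable initial states. By \eqref{St}, $0\le\V_L\le KL$.

\begin{lemma}\label{lemmainf}
For every control, every initial state and every $L$, almost surely
\[
\liminf_{T\to\infty}J_{0,T}/T\ge\E[\V_L|\I]/L .
\]
\end{lemma}
\Dim No integrability is assumed, so we first truncate the cost. We claim that, for every integer $N\ge1$,
\begin{equation}\label{troncato}
\V_L\le\Big(1+\frac{K_L}{N}\Big)\E^{\F_0}[J_{0,L}\wedge4^N]+\frac{K_L}{N}.
\end{equation}
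For $1\le j\le N$ let $\sigma_j=\inf\{t\ge0:J_{0,t}+|X_t|^2\ge4^j\}$. Switch the control off at $\sigma_j$, and on $\{\sigma_j=0\}$ replace the initial state by $0$. This shows that
\[
\V_L\le\E^{\F_0}\big[J_{0,L}\wedge4^N+K_L4^j\one_{\{\sigma_j<L\}}\big].
\]
Now $\sum_{j\le N}4^j\one_{\{\sigma_j<L\}}\le2\big((J_{0,L}+\sup_{[0,L]}|X|^2)\wedge4^N\big)$. Use \eqref{osc}, stop $\mathsf M$ when the cost reaches $4^N$, and apply Doob's inequality. The conditional mean of the last expression is then at most $K_L(1+\E^{\F_0}[J_{0,L}\wedge4^N])$. Averaging over $j$ gives \eqref{troncato}.

Fix $r\in\{0,\dots,L-1\}$ and apply \eqref{troncato} on the intervals $[r+iL,r+(i+1)L]$. Use the strong law for bounded martingale differences, and then let $N\to\infty$. We get
\[
\liminf_{T\to\infty}\frac{J_{0,T}}{T}\ge\frac1L\lim_{j\to\infty}\frac1j\sum_{i<j}\V_L\circ\theta^{r+iL}.
\]
The average of the right hand side over $r$ is $\E[\V_L|\I]/L$.
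\finedim

\begin{lemma}\label{lemmamedia}
For every $L$ there is a stationary pair with $\E\bar J_{0,1}\le\E\V_L/L+KL^{-1/2}$.
\end{lemma}
\Dim The family that defines $\V_L$ is directed downwards, so there is a solution $(X,u)$ on $[0,L]$ with $\E J_{0,L}\le\E\V_L+1$. By \eqref{osc} on the first and last unit intervals, $\E|X_0|^2+\E|X_L|^2\le KL$. For $t\in[0,1)$ put
\[
(\widehat X_t,\widehat u_t)=\frac1L\sum_{s=0}^{L-1}(X_{t+s},u_{t+s})\circ\theta^{-s},
\]
and extend this pair to a stationary process. It is adapted and solves the state equation between consecutive integers. By convexity its mean cost on $[0,1]$ is at most $\E J_{0,L}/L$. Its defect of continuity at time $0$ is
\[
\xi=\widehat X_{0-}-\widehat X_0=(X_L\circ\theta^{-L}-X_0)/L,\qquad\E|\xi|^2\le K/L .
\]
Let $(X',u')$ be the unforced trajectory under $\kappa$ from $\xi$, extended by zero to negative times. By \eqref{St0}, the series $\sum_{s\in\mathbb Z}(X'_{t-s},u'_{t-s})\circ\theta^s$ converges in $L^2$, with norm at most $KL^{-1/2}$. Adding it to $(\widehat X,\widehat u)$ removes all the jumps and gives the required pair.
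\finedim

\begin{theorem}\label{teopieno}
Assume hypotheses \ref{genhyp}, \ref{hypstab} and \ref{hyppieno}, and fix $x\in\R^n$. Then $\lambda$ is bounded and:
\begin{enumerate}
\item every control satisfies $\liminf_{T\to\infty}J_{0,T}/T\ge\lambda$, $\Pr$-a.s.;
\item the controller $\pi^*$ satisfies $\lim_{T\to\infty}J_{0,T}/T=\lambda$, $\Pr$-a.s.;
\item the value is that of the problem with known law:
\[
\E\lambda=\lim_{T\to\infty}\frac1T\inf_u\E J_{0,T}=\lim_{\alpha\to0}2\alpha\inf_u\E\int_0^\infty e^{-2\alpha t}\,dJ_{0,t}.
\]
\end{enumerate}
\end{theorem}
\Dim Lemma \ref{lemmainf}, applied to $\pi^*$, and theorem \ref{teosup} give $\E[\V_L|\I]/L\le\lambda$ for every $L$. Lemmas \ref{lemmastaz} and \ref{lemmamedia} give
\[
\E\lambda\le\inf\E\bar J_{0,1}\le\liminf_{L\to\infty}\E\V_L/L,
\]
where the infimum is over stationary pairs. Hence $\E\V_L/L\to\E\lambda=\inf\E\bar J_{0,1}$, and $\lambda=\sup_L\E[\V_L|\I]/L\le K$. Now (1) follows from lemma \ref{lemmainf}, and (2) from (1) and theorem \ref{teosup}.

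For (3), every control satisfies $\E J_{0,T}\ge\E\V_{\lfloor T\rfloor}$ for $T\ge1$. On the other hand, given a stationary pair, the control $u^0$ of \eqref{inseguimento} satisfies $\E J_{0,T}/T\to\E\bar J_{0,1}$. These two facts give the first limit. They also give the second, because
\[
2\alpha\,\E\int_0^\infty e^{-2\alpha t}dJ_{0,t}=4\alpha^2\int_0^\infty e^{-2\alpha T}\,\E J_{0,T}\,dT .
\]
\finedim

\begin{remark}
In a Brownian filtration the limits in (3) are expressed in \cite{GM}, \cite{GM2} and \cite{LT} through the BSRE and the dual equation. Statement (3) only serves to identify $\lambda$ with this known value. For ergodic coefficients, (2) says that the value is reached on almost every trajectory by a controller that has access to neither equation.
\end{remark}

\section{Uniform stabilizability is not sufficient}

By \eqref{St0}, hypothesis \ref{hypstab} implies \eqref{stabGM}. We show that it cannot be replaced by \eqref{stabGM}, even in a Brownian filtration with observed coefficients. By a \emph{rule} we mean any measurable way of computing a control $u_t$ from $\zeta$, from the whole past of $W$, and from the paths of $X$, $B$ and $f$ on $[0,t]$. No sampling is imposed.

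\begin{theorem}\label{teocontro}
There is a family of systems in the filtration of $W$, with $n=2$, $k=d=1$,
\[
A=8I,\qquad S=I,\qquad C=D=0,\qquad g=0,\qquad\nu=0,\qquad|B_t|=|f_t|=1,
\]
which has the following properties.
\begin{enumerate}
\item Every system of the family is stationary and ergodic, and satisfies \eqref{stabGM} with the same constant $M$.
\item For every rule and every $x$ there is a system of the family for which $\limsup_TJ_{0,T}/T=\infty$, $\Pr$-a.s.
\end{enumerate}
\end{theorem}
\Dim For $s\in\mathbb Z$ let $\eta_s$ be a fixed function of $W_s-W_{s-1}$ with $\Pr(\eta_s=0)=\frac12$ and $\Pr(\eta_s=i)=\frac1{2i(i+1)}$ for $i\ge1$. An \emph{episode} with label $i$ begins at each $s$ with $\eta_s=i\ge1$, and lasts until the next one begins.

A \emph{code} is an array of unit vectors $\mathbf n(i,j)$, $i\ge1$, $j\ge0$. For even $j$ the vector belongs to $\{\pm e_1,\pm e_2\}$, and for odd $j$ to this set rotated by $\pi/4$. Each code defines a system. During an episode with label $i$ that begins at $s$, we put $f_t=\mathbf n(i,j)$ for $t\in(s+\frac j2,s+\frac{j+1}2]$, and $B_t$ is $f_t$ rotated by $\pi/2$. These coefficients are stationary functions of the increments of $W$, hence ergodic.

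At an integer time $s$, the two values of $B$ on $(s,s+1]$ are $\F_s$-measurable, and they span lines at an angle $\pi/4$. So the unforced state can be steered to zero on $[s,s+1]$ at a cost at most $K|X_s|^2$. This proves (1).

For (2), choose the vectors of the code independently and uniformly, and independently of $W$ and $\zeta$. On each half interval, whatever the control,
\[
\frac d{dt}\langle X_t,f_t\rangle=8\langle X_t,f_t\rangle+1 .
\]
Call a half interval \emph{adverse} if its vector $\mathbf n$ satisfies $\langle X,\mathbf n\rangle\ge|X|/\sqrt2$, where $X$ is the state at its beginning. The norm of the state then stays above $|X|/\sqrt2$, and ends above $32|X|+1$. If this entry of the code has not been used since time $0$, the half interval is adverse with conditional probability at least $1/4$.

Let $T_i$ be the first positive time at which an episode with label $i$ begins. Since $\Pr(T_i>i^3)$ is summable, almost surely $T_i\le i^3$ for large $i$. Let $i\ge32$ differ from the label in force on $(0,1]$, and put $r=\lfloor\log_{32}i\rfloor$. Consider the event that the episode beginning at $T_i$ lasts at least $r$ time units and that its first $2r$ half intervals are adverse. Given the information available to the rule at time $T_i$, it has probability at least $2^{-r}4^{-2r}\ge1/i$. On this event
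\[
J_{0,T_i+r}\ge\tfrac14\,32^{4r-4}\ge\tfrac14\,32^{-8}\,i^4 .
\]
Order the episodes in time. Each of these events is decided when the next episode begins, and the conditional probabilities have infinite sum. By L\'evy's extension of the Borel--Cantelli lemma, infinitely many of them occur. Since $T_i+r\le2i^3$ for large $i$, we get $\limsup_TJ_{0,T}/T=\infty$ almost surely. By Fubini's theorem this holds for almost every fixed code.
\finedim

\begin{thebibliography}{99}

\bibitem{Al}
P.~Algoet.
\newblock Universal schemes for prediction, gambling and portfolio selection.
\newblock {\em Ann. Probab.} 20 (1992), 901--941.

\bibitem{ACFS}
P.~Auer, N.~Cesa-Bianchi, Y.~Freund and R.~E.~Schapire.
\newblock The nonstochastic multiarmed bandit problem.
\newblock {\em SIAM J. Comput.} 32 (2002), 48--77.

\bibitem{Bi}
J.-M.~Bismut.
\newblock Linear quadratic optimal stochastic control with random coefficients.
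\newblock {\em SIAM J. Control Optim.} 14 (1976), 419--444.

\bibitem{CK}
M.~C.~Campi and P.~R.~Kumar.
\newblock Adaptive linear quadratic Gaussian control: the cost-biased approach revisited.
\newblock {\em SIAM J. Control Optim.} 36 (1998), 1890--1907.

\bibitem{dFM}
D.~P.~de Farias and N.~Megiddo.
\newblock Combining expert advice in reactive environments.
\newblock {\em J. ACM} 53 (2006), 762--799.

\bibitem{DMZ}
K.~Du, Q.~Meng and F.~Zhang.
\newblock A Q-learning algorithm for discrete-time linear-quadratic control with random parameters of unknown distribution: convergence and stabilization.
\newblock arXiv:2011.04970.

\bibitem{DGP}
T.~E.~Duncan, L.~Guo and B.~Pasik-Duncan.
\newblock Adaptive continuous-time linear quadratic Gaussian control.
\newblock {\em IEEE Trans. Automat. Control} 44 (1999), 1653--1662.

\bibitem{FMVW}
V.~F.~Farias, C.~C.~Moallemi, B.~Van Roy and T.~Weissman.
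\newblock Universal reinforcement learning.
\newblock arXiv:0707.3087.

\bibitem{GM}
G.~Guatteri and F.~Masiero.
\newblock Infinite horizon and ergodic optimal quadratic control for an affine equation with stochastic coefficients.
\newblock arXiv:0707.0606.

\bibitem{GM2}
G.~Guatteri and F.~Masiero.
\newblock Ergodic optimal quadratic control for an affine equation with stochastic and stationary coefficients.
\newblock arXiv:0804.4362.

\bibitem{Guo}
L.~Guo.
\newblock On adaptive stabilization of time-varying stochastic systems.
\newblock {\em SIAM J. Control Optim.} 28 (1990), 1432--1451.

\bibitem{Li}
Y.~Li, J.~A.~Preiss, N.~Li, Y.~Lin, A.~Wierman and J.~Shamma.
\newblock Online switching control with stability and regret guarantees.
\newblock arXiv:2301.08445.

\bibitem{LT}
X.~Lin and N.~Touzi.
\newblock Ergodic linear-quadratic optimal control with stochastic coefficients.
\newblock arXiv:2610.30219.

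\bibitem{LZ}
N.~Liu and C.~Zhao.
\newblock Adaptive linear quadratic optimal control for discrete-time stochastic systems.
\newblock arXiv:2611.15823.

\bibitem{Ma}
B.~M{\aa}rtensson.
\newblock The order of any stabilizing regulator is sufficient a priori information for adaptive stabilization.
\newblock {\em Systems Control Lett.} 6 (1985), 87--91.

\bibitem{MC}
S.~P.~Meyn and P.~E.~Caines.
\newblock A new approach to stochastic adaptive control.
\newblock {\em IEEE Trans. Automat. Control} 32 (1987), 220--226.

\bibitem{MGSH}
E.~Minasyan, P.~Gradu, M.~Simchowitz and E.~Hazan.
\newblock Online control of unknown time-varying dynamical systems.
\newblock arXiv:2202.07890.

\bibitem{PH}
J.~Poland and M.~Hutter.
\newblock Defensive universal learning with experts.
\newblock arXiv:cs/0507044.

\bibitem{RH}
D.~Ryabko and M.~Hutter.
\newblock On the possibility of learning in reactive environments with arbitrary dependence.
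\newblock arXiv:0810.5636.

\bibitem{Sat}
Y.~Sattar, Z.~Du, D.~A.~Tarzanagh, L.~Balzano, N.~Ozay and S.~Oymak.
\newblock Identification and adaptive control of Markov jump systems: sample complexity and regret bounds.
\newblock arXiv:2111.07018.

\bibitem{Tang}
S.~Tang.
\newblock General linear quadratic optimal stochastic control problems with random coefficients: linear stochastic Hamilton systems and backward stochastic Riccati equations.
\newblock {\em SIAM J. Control Optim.} 42 (2003), 53--75.

\bibitem{WZ}
J.~Wu and Q.~Zhang.
\newblock The ergodic linear-quadratic optimal control problems with random periodic coefficients.
\newblock arXiv:2601.08672.

\end{thebibliography}
\end{document}
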